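\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\KL}{\operatorname{KL}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Optimal capacity of sparse associative memories]{The Optimal Storage Capacity of Sparse Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many sparse random messages a network of $N$ neurons can store when its synaptic weights may be chosen freely. If a message has $c\sim a\log N$ ones, a fraction $\rho>0$ of which is erased, the capacity for one-step retrieval is $\alpha N^2/c^2$, where $(1-\rho)a\,\E\log((1+D)/\alpha)=1$ and $D$ is Poisson with mean $\alpha$. The logarithms of the Hebbian weights attain this value. No weight matrix exceeds it, whether retrieval uses thresholds or a winner-takes-all rule. The same formula with $\rho=0$ is the sharp threshold for making all messages fixed points. At the best sparsity it gives $0.837$ bits per synapse, more than Willshaw's $0.693$ and Gardner's $0.721$. We prove that Gardner's value is exact for $\log N\ll c\ll N$.
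\end{abstract}

\maketitle

\section{Introduction}

Since the work of Willshaw, Buneman and Longuet-Higgins \cite{Willshaw} it has been known that neural networks store sparse messages very efficiently. With $N$ neurons and about $\log N$ active neurons per message, the Willshaw model, Amari's model \cite{Amari} and the clustered model of Gripon and Berrou \cite{GB} all hold of the order of $N^2/(\log N)^2$ messages. Gripon, Heusel, L\"owe and Vermet \cite{GHLV} compared these models rigorously and found the sharp constant for the Willshaw model with winner-takes-all (WTA) retrieval. Their aim was to tell apart the effects of the sparsity, of the storage rule and of the retrieval rule. Higher-order interactions were recently treated in \cite{LV}.

Behind any such comparison stands the question of what the \emph{best possible} weights achieve. Two numbers have served as benchmarks, see \cite{Palm,KPS,Knoblauch}. The Willshaw model stores up to $\log 2\approx0.693$ bits per synapse. Gardner's replica calculation \cite{Gardner}, which optimizes over all real weights, gives $1/(2\log2)\approx0.721$ bits per synapse in the sparse limit, and the covariance rule is predicted to reach this value \cite{TF}. It is therefore commonly quoted as the limit for sparse memories. However, Gardner's calculation lets $N$ tend to infinity before the activity tends to zero, so it does not cover messages with $\log N$ ones. The rigorous solution of Gardner's problem in \cite{ST} concerns dense messages. For memories with Gaussian inputs and top-one retrieval, the optimum over all matrices was found very recently \cite{GGM,BKNLL,LIA}, and it is again $1/(2\log2)$ bits per weight.

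In this article we solve the optimization problem for sparse messages. Suppose that a message has $c\sim a\log N$ ones and that each of them is erased with probability $\rho$. We show that the optimal capacity is $\alpha^*N^2/c^2$, where $\alpha^*$ is the solution of
\[
(1-\rho)\,a\;\E\log\frac{1+D}{\alpha}=1,\qquad D\sim\mathrm{Poisson}(\alpha).
\]
The answer is the same with and without clusters. For $\rho=0$ and $a\approx2.31$ it amounts to $0.837$ bits per synapse. Thus Gardner's value is not an upper bound for sparse memories, although we prove it to be exact in the whole range $\log N\ll c\ll N$.

The optimal weights are essentially the logarithms of Amari's weights. This rule is not new. It is a version of the Bayesian rules of Lansner and Ekeberg \cite{LE} and Knoblauch \cite{Knoblauch}, which perform best in the simulations of \cite{LKRH}. Products of counters are also used to query counting Bloom filters \cite{RK}, and the number $0.837$ is known as a transmission rate of the multiuser vector adder channel \cite{FRZ}. Our main contribution is the converse: no matrix does better, even if it is computed from the complete list of messages and has entries of arbitrary size. For $\rho>0$ and $c\sim a\log N$ this remains true with self-couplings and with any form of WTA retrieval.

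The article is organized as follows. Section 2 describes the models and the notions of retrieval. Section 3 explains where the formula comes from. The results are stated in Section 4. Those on threshold dynamics are proved in Section 5, and the one on WTA retrieval is proved in Section 6. Section 7 compares the optimum with the Willshaw model.

\section{The models}

Logarithms are natural, limits refer to $N\to\infty$, and ``w.h.p.'' means with probability tending to one. Let $c=c(N)$, $p=c/N$ and $L=\log(1/p)$. We always assume that
\[
p\to0\qquad\text{and}\qquad c/\log N\to a\in(0,\infty].
\]
Then also $c/L\to a$.

\subsection{The messages}
The messages $\xi^1,\dots,\xi^M\in\{0,1\}^N$ are independent and have one of the two laws studied in \cite{GHLV}.
\begin{itemize}
\item In the \emph{independent case} the coordinates are i.i.d.\ with $\P(\xi_i^\mu=1)=p$. We regard each neuron as a cluster of its own.
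\item In the \emph{block case} there are $c$ clusters of $1/p$ neurons. One neuron per cluster is active, chosen uniformly and independently.
\end{itemize}
We write $V_i$ for the set of neurons outside the cluster of $i$. In both cases $|V_i|\sim N$, and a message has entropy $(1+o(1))cL$.

Fix $\rho\in[0,1)$ and put $\lambda=1-\rho$. The \emph{cue} $\tilde\xi^\mu$ is obtained by erasing each one of $\xi^\mu$ independently with probability $\rho$. The symbols $\tilde\P$ and $\tilde\E$ refer to the erasures, given the messages.

\subsection{Networks and retrieval}
A \emph{network} is a pair $(J,h)\in\R^{N\times N}\times\R^N$. It may depend on the messages in any way, but not on the erasures. Its local fields and its threshold dynamics are
\[
S_i(\sigma)=\sum_jJ_{ij}\sigma_j-h_i,\qquad T_i(\sigma)=\mathbf 1_{\{S_i(\sigma)\ge0\}}.
\]
The network is \emph{loop-free} if $J_{ij}=0$ for $j\notin V_i$. Such a condition is needed when $\rho=0$, since self-couplings can make every configuration a fixed point. With $d_H$ the Hamming distance, the relative retrieval error is
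\[
\err(J,h)=\frac1{Mc}\sum_{\mu}\tilde\E\,d_H\big(T(\tilde\xi^\mu),\xi^\mu\big).
\]

To include WTA rules, we say that $\tilde\xi^\mu$ is \emph{ranked correctly} if
\[
S_i(\tilde\xi^\mu)>S_{i'}(\tilde\xi^\mu)\qquad\text{whenever }\xi^\mu_i=1\text{ and }\xi^\mu_{i'}=0.
\]
In the block case we require this only for $i,i'$ in the same cluster. Correct ranking is necessary for exact one-step retrieval by the threshold dynamics, by the WTA rules of \cite[Section 2]{GHLV}, and by any other rule that activates the neurons above some level, however that level is chosen. Put
\[
\rec(J,h)=\frac1M\sum_\mu\tilde\P\big(\tilde\xi^\mu\text{ is ranked correctly}\big).
\]

\subsection{The logarithmic model}
Let $m_i=\sum_\mu\xi_i^\mu$ and $D_{ij}=\sum_\mu\xi_i^\mu\xi_j^\mu$. Amari's weights are $D_{ij}$, while the Willshaw and Gripon--Berrou weights are $\min(D_{ij},1)$. The \emph{logarithmic model} is the loop-free network with
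\begin{equation}\label{logrule}
J_{ij}=\log\Big(\frac1L+\Big(1-\frac1L\Big)\frac{D_{ij}}{p\,m_i}\Big)\quad(j\in V_i),\qquad h_i=(1+3\eta)L,
\end{equation}
where $\eta>0$ is a small constant. If $m_i=0$ we put $J_{ij}=0$.

\section{Co-activations and the critical number of messages}

Suppose that $M=\alpha/p^2$ and that $j$ is active in the cue $\tilde\xi^1$. Let $D$ be Poisson with mean $\alpha$. Then $D_{ij}$ behaves like $D$ if $\xi^1_i=0$, and like $1+D$ if $\xi^1_i=1$. The likelihood ratio of these two laws is $D_{ij}/\alpha$. With $\phi(u)=u\log u-u+1$, their relative entropy is
\[
K(\alpha)=\E\,\phi(D/\alpha)=\E\log\frac{1+D}\alpha .
\]
So the cue gives neuron $i$ evidence $\lambda cK(\alpha)$, which must outweigh prior odds of $e^{-L}$. This suggests a transition at $\lambda aK(\alpha)=1$. The argument says nothing about weights that use more information than the counts $D_{ij}$. Most of our work consists in showing that such weights do not help.

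\begin{lemma}\label{lemK}
The function $K$ decreases continuously and strictly from $\infty$ to $0$. The function $C(\alpha)=\alpha K(\alpha)$ tends to $0$ as $\alpha\to0$ and to $1/2$ as $\alpha\to\infty$. Moreover, $C(1)>0.56$.
\end{lemma}

\begin{proof}
We have $K'(\alpha)=\E\log(1+\frac1{1+D})-\frac1\alpha\le\E\frac1{1+D}-\frac1\alpha<0$. The behaviour at $0$ follows from $0\le K(\alpha)+\log\alpha\le\alpha$. As $\alpha\to\infty$, the variable $\alpha\phi(D/\alpha)$ converges in law to half the square of a standard Gaussian. Since $\phi(u)\le(u-1)^2$, it is bounded by the uniformly integrable $(D-\alpha)^2/\alpha$. Finally, $C(1)\ge e^{-1}\sum_{d=1}^4\log(1+d)/d!>0.56$.
\end{proof}

For $a<\infty$ let $\alpha^*$ be the solution of $\lambda aK(\alpha^*)=1$. For $a=\infty$ put $\alpha^*=\infty$ and $C(\infty)=1/2$. The critical number of messages is
\begin{equation}\label{Mstar}
M^*=\lambda\,C(\alpha^*)\,\frac{N^2}{cL}\;\sim\;
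\begin{cases}\alpha^*N^2/c^2&\text{if }a<\infty,\\[1mm]
\lambda N/\big(2p\log(1/p)\big)&\text{if }a=\infty.\end{cases}
\end{equation}

We need a quantitative version of the above reasoning. Put $\phi_0=\phi$ and
\[
\phi_s(u)=\frac{u-u^{1-s}}s-u+1\qquad(0<s<1).
\]
These functions are convex, they vanish at $1$, and $0\le\phi_s\le\phi$. Define
\[
C_s(\alpha)=\alpha\,\E\phi_s(D/\alpha),\qquad C_s(\infty)=\frac{1-s}2,\qquad
\Lambda_s(\kappa)=\frac{C_s(\kappa\alpha^*)}{\kappa\,C(\alpha^*)} .
\]
By dominated convergence $\Lambda_s\to\Lambda_0$ as $s\to0$. The value $\Lambda_0(\kappa)$ is $K(\kappa\alpha^*)/K(\alpha^*)$ if $a<\infty$ and $1/\kappa$ if $a=\infty$. Hence
\begin{equation}\label{sign}
\Lambda_0(\kappa)>1\ \text{ for }\kappa<1,\qquad\Lambda_0(\kappa)<1\ \text{ for }\kappa>1.
\end{equation}

We use the following facts on negative association (NA) from \cite{JP}. Multinomial vectors and uniformly permuted lists of numbers are NA. Independent NA families are jointly NA, and increasing functions of disjoint subfamilies are NA. For NA variables, $\E\prod g_j(X_j)\le\prod\E g_j(X_j)$ if the $g_j\ge0$ are all increasing or all decreasing. In particular, Chernoff bounds apply to them.

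\begin{lemma}\label{counts}
Let $V$ be a union of clusters with $|V|\sim N$, and take $n\sim\kappa pM^*$ independent messages, where $\kappa>0$. Let $D_j$ be the number of those in which $j$ is active, and put $U_j=D_j/(np)$.
\begin{itemize}
\item[(a)] For $s\in[0,1)$ and $\epsilon>0$ there is $\delta>0$ such that, for large $N$,
\[
\P\Big(\Big|\lambda p\sum_{j\in V}\phi_s(U_j)-\Lambda_s(\kappa)L\Big|\ge\epsilon L\Big)\le e^{-\delta N}.
\]
\item[(b)] For large $N$ we have $\P(\max_jU_j>L/\sqrt{\log L})\le N^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $D_j$ are NA and binomial with mean $\beta=np$. Here $\beta\asymp c/L$ and $\beta\to\kappa\alpha^*$. Chernoff's bound states that $e^{-\beta\phi(u)}$ bounds $\P(U_j\ge u)$ for $u\ge1$ and $\P(U_j\le u)$ for $u\le1$. At $u=L/\sqrt{\log L}$ the exponent has order $c\sqrt{\log L}\gg\log N$. This gives (b).

Split $Y_j=\beta\phi_s(U_j)$ into its parts $Y_j^+$ on $\{U_j>1\}$ and $Y_j^-$ on $\{U_j\le1\}$. Each part is monotone in $D_j$, and $\P(Y_j^\pm\ge y)\le e^{-y}$. Thus $\E e^{xY_j^\pm}\le\exp(x\E Y_j^\pm+2x^2)$ for $|x|\le1/2$, and NA gives
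\[
\P\Big(\Big|\sum_{j\in V}(Y_j-\E Y_j)\Big|\ge\epsilon'N\Big)\le4e^{-\epsilon'^2N/32}\qquad(0<\epsilon'\le1).
\]
The $Y_j$ are uniformly integrable. Therefore $\E Y_j\to C_s(\kappa\alpha^*)$, by the Poisson limit theorem if $a<\infty$, and by the central limit theorem and $\phi_s''(1)=1-s$ if $a=\infty$. Since $\lambda pN/\beta\sim L/(\kappa C(\alpha^*))$, part (a) follows.
\end{proof}

\section{Stability and error correction}

From now on $M\sim\kappa M^*$ for a fixed $\kappa\in(0,\infty)$. The results hold both in the independent case and in the block case. We start with the logarithmic model.

\begin{theorem}\label{direct}
Let $\kappa<1$ and let $\eta>0$ be small enough. Then there is $\delta>0$ such that, in the logarithmic model and for large $N$,
\[
\E\,d_H\big(T(\tilde\xi^\mu),\xi^\mu\big)\le c\,p^\delta .
\]
In particular, if $c=N^{o(1)}$, then $\P(T(\tilde\xi^\mu)=\xi^\mu)\to1$ for every fixed $\mu$.
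\end{theorem}

No other weights do better. An overloaded network cannot improve on storing $M^*$ messages and ignoring the rest.

\begin{theorem}\label{hamming}
For every $\rho\in[0,1)$, $a\in(0,\infty]$ and $\kappa>0$,
\[
\min_{(J,h)\ \text{loop-free}}\err(J,h)\longrightarrow\max\Big(0,\,1-\frac1\kappa\Big)\qquad\text{in probability.}
\]
\end{theorem}

The same threshold governs Gardner's problem, in which all messages must be exact fixed points simultaneously.

\begin{theorem}\label{fixed}
Let $\rho=0$. Let $\mathcal S$ be the event that some loop-free network satisfies $T(\xi^\mu)=\xi^\mu$ for all $\mu\le M$.
\begin{itemize}
\item[(a)] If $\kappa>1$, then $\P(\mathcal S)\to0$.
\item[(b)] Let $c=N^{o(1)}$, and in the independent case let $a>2$. If $\kappa<1$, then $\P(\mathcal S)\to1$.
\end{itemize}
\end{theorem}

The condition $a>2$ only serves to exclude messages with almost no active neuron.

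Theorem \ref{hamming} leaves several ways out. A network might use self-couplings, it might adapt its threshold to the cue, or it might retrieve most messages exactly while failing badly on the others. In the regime of \cite{GHLV} none of this helps.

\begin{theorem}\label{wta}
Let $a<\infty$ and $0<\rho<1$. For every $\kappa>0$,
\[
\max_{(J,h)\in\R^{N\times N}\times\R^N}\rec(J,h)\longrightarrow\min\Big(1,\frac1\kappa\Big)\qquad\text{in probability.}
\]
\end{theorem}

A law of this form was proved for Gaussian inputs in \cite{LIA}, where a union bound over the set of retrieved items is also used. Our case has a different threshold and needs a different argument, because the local fields of sparse inputs need not be concentrated.

By \eqref{Mstar}, the entropy of $M^*$ messages is $(\lambda C(\alpha^*)+o(1))N^2$. As $a$ ranges over $(0,\infty]$, so does $\alpha^*$. Together with Lemma \ref{lemK} this gives the following.

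\begin{corollary}
At capacity the stored messages carry $\lambda C(\alpha^*)/\log2$ bits per synapse. For $\rho=0$ and $\log N\ll c\ll N$ this is $1/(2\log2)$. The maximum over $a$ and $\rho$ is strictly larger and equals
\[
\max_{\alpha>0}\ \E\big[D\log_2(D/\alpha)\big].
\]
\end{corollary}

Numerically, this maximum is $0.8371$. It is attained at $\alpha\approx1.338$ (cf.\ \cite{FRZ}), which corresponds to $c\approx2.306\log N$.

\section{Proofs}

By Chernoff's bound, $|m_i/(Mp)-1|\le N^{-1/3}$ except with probability $e^{-N^{1/4}}$, since $Mp\asymp N/L$. Given $(\xi_i^\mu)_\mu$, the restrictions of the messages to $V_i$ are still i.i.d. Hence Lemma \ref{counts} applies to the $m_i$ messages in which $i$ is active.

\begin{proof}[Proof of Theorem \ref{direct}]
By \eqref{sign} we can choose $\eta,s\in(0,1)$ with $\Lambda_s(\kappa)>1+7\eta$. Fix $i$ and put $U_j=D_{ij}/(pm_i)$. Let $\mathcal F_i$ be generated by $(\xi_i^\mu)_\mu$ and $(D_{ij})_{j\in V_i}$. Call $i$ \emph{regular} if $|m_i/(Mp)-1|\le N^{-1/3}$ and
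\[
\Big|p\sum_{j\in V_i}(U_j-1)\Big|\le\eta L,\qquad
\lambda p\sum_{j\in V_i}\phi_s(U_j)\ge(1+7\eta)L,\qquad\max_{j\in V_i}U_j\le L .
\]
The first sum vanishes in the block case. In the independent case $\sum_{j\in V_i}D_{ij}$ is binomial, and by Bernstein's inequality the first condition fails with probability at most $e^{-1/p}$. With Lemma \ref{counts} we see that $i$ is regular with probability at least $1-2p^2$. Condition on $\mathcal F_i$ and assume that $i$ is regular. Products over $b$ run over the clusters in $V_i$.

If $\xi_i^\mu=0$, the cue on $V_i$ has its unconditional law. Hence
\[
\E\big[e^{S_i(\tilde\xi^\mu)+h_i}\,\big|\,\mathcal F_i\big]
=\prod_b\Big(1+\lambda p\big(1-\tfrac1L\big)\sum_{j\in b}(U_j-1)\Big)\le e^{\eta L},
\]
and Markov's inequality gives
\begin{equation}\label{neg}
\P\big(S_i(\tilde\xi^\mu)\ge-\eta L\mid\mathcal F_i\big)\le p^{1+\eta}.
\end{equation}

If $\xi_i^\mu=1$, the clusters of $\xi^\mu$ are conditionally independent. By exchangeability, $j$ is active with probability $D_{ij}/m_i=pU_j$. Let $Z$ be the sum of $\log U_j$ over the $j\in V_i$ that are active in the cue. Then
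\begin{align*}
\E[e^{-sZ}\mid\mathcal F_i]&=\prod_b\Big(1-\lambda p\sum_{j\in b}(U_j-U_j^{1-s})\Big)\\
&\le\exp\Big(-s\lambda p\sum_{j\in V_i}\big(\phi_s(U_j)+U_j-1\big)\Big)\le e^{-s(1+6\eta)L}.
\end{align*}
By concavity $J_{ij}\ge(1-1/L)\log U_j$. So $S_i(\tilde\xi^\mu)\le\eta L$ implies $Z\le(1+5\eta)L$ for large $N$, and
\begin{equation}\label{pos}
\P\big(S_i(\tilde\xi^\mu)\le\eta L\mid\mathcal F_i\big)\le p^{s\eta}.
\end{equation}
Summing over $i$, the expected number of errors is at most $c(p^\eta+p^{s\eta}+2p)$.
\end{proof}

\begin{rem}
If $c=N^{o(1)}$, replacing $m_i$ by $Mp$ in \eqref{logrule} changes all local fields of a cue by $o(1)$ w.h.p. Thus the last statement of Theorem \ref{direct} also holds with symmetric weights.
\end{rem}

We now prepare the upper bounds on the capacity. Whenever $\kappa>1$, we fix $\kappa_1\in(1,\kappa)$ and a small $\epsilon>0$, and we define $n$ and a new constant $\eta>0$ by
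\begin{equation}\label{params}
n=\lceil\kappa_1pM^*\rceil,\qquad\Lambda_0(\kappa_1)=1-5\eta .
\end{equation}
Consider $m\sim Mp$ independent messages, restricted to a union of clusters $V$ with $|V|\sim N$. A \emph{selection} consists of a set $G$ of $n$ of these messages and, for each $\mu\in G$, an event $F_\mu$ concerning its erasures with $\tilde\P(F_\mu)\ge\epsilon$. To draw a \emph{selected cue}, pick $\mu\in G$ uniformly and condition $\tilde\xi^\mu$ on $F_\mu$. We write $\lambda p\,u_j$ for the probability that $j$ is active in the selected cue.

Bessel's inequality, applied to $\mathbf 1_F/\tilde\P(F)$ and the independent erasure variables, shows that every event $F$ with $\tilde\P(F)\ge\epsilon$ satisfies
\begin{equation}\label{bessel}
\sum_{j:\,\xi_j^\mu=1}\big(\tilde\P(\tilde\xi_j^\mu=1\mid F)-\lambda\big)^2\le1/\epsilon .
\end{equation}

\begin{lemma}\label{select}
W.h.p.\ every selection satisfies
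\[
\lambda p\sum_{j\in V}\phi(u_j)\le(1-4\eta)L\qquad\text{and}\qquad\max_ju_j\le L .
\]
If $a<\infty$, then also $\sum_ju_j^2=O(N)$, with a constant depending only on $a,\rho,\kappa,\kappa_1$.
\end{lemma}

\begin{proof}
Let $D_j$ and $D_j^G$ count the activations of $j$ among all $m$ messages and among those of $G$. Put $U^G_j=D_j^G/(np)$. There are at most $2^m=e^{o(N)}$ sets $G$. By Lemma \ref{counts}, w.h.p.\ $\max_jD_j=o(Lnp)$ and
\[
\lambda p\sum_j\phi(U_j^G)\le(1-\tfrac92\eta)L\qquad\text{for all }G.
\]
As $u_j\le D_j/(\lambda np)$, we get $\max_ju_j\le L$. If $a<\infty$, then $np\asymp1$, and Chebyshev's inequality for the NA variables $D_j^2$ gives $\sum_jD_j^2=O(N)$ w.h.p. This proves the last claim.

Write $u_j=U_j^G+v_j$. Then $\lambda np\,v_j$ is the sum of $\tilde\P(\tilde\xi^\mu_j=1\mid F_\mu)-\lambda$ over the $\mu\in G$ with $\xi_j^\mu=1$. By Cauchy--Schwarz and \eqref{bessel},
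\[
p\sum_jv_j^2\le p\,\frac{\max_jD_j}{(\lambda np)^2}\cdot\frac n\epsilon=o(L).
\]
It remains to show that for each $\epsilon'>0$ there is a constant $B$ with
\[
\phi(u+v)\le(1+\epsilon')\phi(u)+Bv^2\qquad(u\ge0,\ u+v\ge0).
\]
Choose $u_0\in(0,1)$ with $(1+\epsilon')\phi(u_0)\ge1$. For $u\le u_0$ we have $\phi(u+v)\le\max(1,v^2)$, which suffices. For $u\ge u_0$ we have
\[
\phi(u+v)=\phi(u)+v\log u+u\,\phi(1+v/u)\le\phi(u)+v\log u+v^2/u_0 .
\]
Since $(\log u)^2/\phi(u)$ is bounded on $[u_0,\infty)$, Young's inequality finishes the proof.
\end{proof}

The next lemma reverses Chernoff's bound for arbitrary weights. A function on a product space is \emph{additive} if it has the form $w(y)=\sum_bw_b(y_b)$.

\begin{lemma}\label{tilt}
Let $P=\bigotimes_bP_b$ be a product probability with full support on a finite set. Let $w$ be additive, and suppose that $H=\{w\ge0\}$ satisfies $P(H)\le L^3e^{-L}$. If $L$ is large in terms of $\eta$, there are probability densities $0<f_b\le L^3$ with respect to $P_b$ such that $\sum_bP_b(f_b=L^3)\le L^{-2}$ and
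\[
\sum_b\log f_b(y_b)\ge(1-3\eta)L\qquad\text{for all }y\in H\text{ with }\max_bf_b(y_b)<L^3 .
\]
\end{lemma}

\begin{proof}
We may assume $H\ne\emptyset$. Put $B=L^3$. For $x\ge0$ let $f_b=\min(B,e^{xw_b-\chi_b})$, where $\chi_b=\chi_b(x)$ is the unique number that makes $f_b$ a density. Let
\[
Q=\bigotimes_bf_bP_b,\qquad\ell(y)=\sum_b\log f_b(y_b),\qquad I(x)=\E_Q\ell=\sum_b\E_{P_b}\phi(f_b).
\]
The function $I$ is continuous and $I(0)=0$. On $[0,B]$ we have $u(\log u)^2\le(2+\log B)\phi(u)$, because the difference vanishes at $1$ and has derivative $\log u\,\log(B/u)$. Hence $\operatorname{Var}_Q\ell\le(2+\log B)I(x)$.

Consider any $x$ with $I(x)\le(1-2\eta)L$. Then $\sum_bP_b(f_b=B)\le L/\phi(B)\le L^{-2}$. By Chebyshev's inequality the set $\{|\ell-I(x)|\le\eta L\}$ has $Q$-measure at least $1/2$. Its intersection with $H$ has $Q$-measure at most $e^{(1-\eta)L}P(H)<1/2$. So some $y'\notin H$ has $\ell(y')\ge I(x)-\eta L$. Put $\Delta=\min_Hw-\max_{H^c}w>0$. For $y\in H$ with all $f_b(y_b)<B$ we obtain
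\[
\ell(y)=xw(y)-\sum_b\chi_b\ge x\Delta+xw(y')-\sum_b\chi_b\ge x\Delta+I(x)-\eta L .
\]
If $I(x)=(1-2\eta)L$ for some $x$, take this $x$. Otherwise $I$ stays below that value, and we take $x=L/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hamming}]
For the upper bound on the error, take $\kappa'<\min(1,\kappa)$ and build the logarithmic model from the first $\lfloor\kappa'M^*\rfloor$ messages. By Theorem \ref{direct} these contribute $o(1)$ to $\err$ w.h.p. The estimate \eqref{neg} holds for each remaining message and each regular neuron, so such a message activates $o(c)$ neurons on average. Thus $\err\le1-\kappa'/\kappa+o(1)$ w.h.p.

For the lower bound let $\kappa>1$ and use \eqref{params}. Fix $i$, and let $P=\bigotimes_bP_b$ be the law of a cue on $V_i$. The state of a cluster is its active neuron or the symbol $\circ$ for ``empty'', which we omit if it has probability zero. In a loop-free network neuron $i$ fires on a half-space $H$ of such configurations. We claim that w.h.p., for all $H$ simultaneously,
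\begin{equation}\label{ei}
e_i:=\sum_\mu\tilde\P\big(T_i(\tilde\xi^\mu)\ne\xi_i^\mu\big)\ge(1-\epsilon)(m_i-n)-o(Mp).
\end{equation}

\emph{Large half-spaces.} Suppose that $P(H)>pL^3$. We use the relative Vapnik--Chervonenkis inequality \cite{AST}: for a class of VC dimension at most $d$ and the empirical measure $\hat P$ of $M'\ge d$ independent samples,
\[
\P\Big(\exists H:\ P(H)-\hat P(H)>x\sqrt{P(H)}\Big)\le4\,(2eM'/d)^d\,e^{-M'x^2/4}.
\]
Apply it to the cues of the $M'\sim M$ messages with $\xi_i^\mu=0$, taking $d=N+1$ and $x^2=pL^3/4$. The bound tends to zero, since $d\log(2eM'/d)=O(NL)$ while $M'x^2\asymp NL^2$. So w.h.p.\ the messages are such that, with $\tilde\P$-probability at least $1/2$, every large half-space contains at least $M'pL^3/2$ of these cues. Then $e_i\ge M'pL^3/4$, and \eqref{ei} holds.

\emph{Small half-spaces.} Suppose that $P(H)\le pL^3$, and take the densities $f_b$ from Lemma \ref{tilt}. The state $\circ$ has probability bounded below, so $f_b(\circ)<L^3$. At most $(\lambda pL^2)^{-1}$ neurons $j$ have $f_b(j)=L^3$. By Lemma \ref{counts}(b), they occur in only $o(Mp)$ of the $m_i$ messages in which $i$ is active. Discard those messages. To prove \eqref{ei} it suffices to show that fewer than $n$ of the others have $\tilde\P(\tilde\xi^\mu\in H)\ge\epsilon$.

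If there were $n$ of them, they would form a selection with $F_\mu=\{\tilde\xi^\mu\in H\}$. Let $\nu_b$ be the marginals of the selected cue, and let $\KL$ denote relative entropy. Lemma \ref{tilt}, Gibbs' inequality and $\phi(u)\le(u-1)^2$ give
\begin{align}
(1-3\eta)L&\le\sum_b\E_{\nu_b}\log f_b\le\sum_b\KL(\nu_b\|P_b),\label{lowKL}\\
\sum_b\KL(\nu_b\|P_b)&\le\lambda p\sum_j\phi(u_j)+\sum_b\frac{(\nu_b(\circ)-P_b(\circ))^2}{P_b(\circ)}.\label{upKL}
\end{align}
The last sum is $o(L)$. In the block case it is absent or at most $1/(\epsilon\rho)$, by \eqref{bessel}. In the independent case it is at most $2p^2\sum_j(u_j-1)^2=O(pL^2)$, by Lemma \ref{select} and the inequality $(u-1)^2\le2L\phi(u)$ on $[0,L]$. Now \eqref{lowKL} and \eqref{upKL} contradict Lemma \ref{select}.

This proves the claim. By Markov's inequality, w.h.p.\ it holds for all but $o(N)$ neurons. Summing \eqref{ei} over them gives $\err\ge(1-\epsilon)(1-\kappa_1/\kappa)-o(1)$ for all loop-free networks. Let $\epsilon\to0$ and $\kappa_1\to1$.
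\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Part (a) follows from Theorem \ref{hamming}. For (b) we repair the few errors of the logarithmic model, with $\eta$ and $s$ as in the proof of Theorem \ref{direct}. W.h.p.\ the following three statements hold. All neurons are regular, so that $|J_{ij}|\le\log L$. Any two messages share at most four active neurons, because $M^2(Np^2)^5\to0$. Every message has between $\delta_0c$ and $c/\delta_0$ active neurons, for a small constant $\delta_0$. In the independent case the last statement follows from Chernoff's bound, $M\le N^2$ and $a>2$.

Fix $i$, and call $(2\xi_i^\mu-1)S_i(\xi^\mu)$ the \emph{margin} of $\mu$. Given $\mathcal F_i$, the fields $S_i(\xi^\mu)$ with $\xi_i^\mu=0$ are independent. Those with $\xi_i^\mu=1$ are NA, because each cluster independently contributes a uniformly permuted list of numbers. By \eqref{neg}, \eqref{pos} and Chernoff's bound there is $\delta>0$ such that w.h.p., for every $i$, at most $N^{1-2\delta}$ messages have margin at most $\eta L$.

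Call a message \emph{weak} if its margin is at most $\eta L/4$. For a given $\mu$, recompute the weights of neuron $i$ with $D_{ij}-\xi_i^\mu\xi_j^\mu$ in place of $D_{ij}$. This changes the margin of any other message by at most $8\log L$. Let $W^\mu\subset V_i$ be the set of neurons active in some message $\mu'\ne\mu$ whose recomputed margin is at most $\eta L/2$. Then $|W^\mu|\le N^{1-\delta}$, and $W^\mu$ contains the active neurons in $V_i$ of all weak messages other than $\mu$. Also, $W^\mu$ is independent of the restriction of $\xi^\mu$ to $V_i$. With $k_1=\lceil5/\delta\rceil$ we get
\[
\P\Big(|W^\mu|\le N^{1-\delta},\ \sum_{j\in W^\mu}\xi_j^\mu\ge k_1\Big)\le(pN^{1-\delta})^{k_1}\le N^{-4}.
\]
So w.h.p., for all $i$ and $\mu$, fewer than $k_1$ active neurons of $\xi^\mu$ in $V_i$ belong to another weak message.

For each weak $\mu$, add $(2\xi_i^\mu-1)\sqrt L$ to $J_{ij}$ for every $j\in V_i$ that is active in $\xi^\mu$ and in no other weak message. A message that is not weak loses at most $k_1\sqrt L<\eta L/4$ of its margin. A weak message had margin at least $-O(c\log L)$ and gains at least $(\delta_0c-k_1)\sqrt L$. Hence all margins become positive.
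\end{proof}

\section{A limit for all winner-takes-all rules}

Under WTA retrieval a neuron no longer fires on a half-space. It fires when its field exceeds the fields of its competitors. We treat their maximum as an arbitrary function $t$ and use only one property of additive functions: their sum over several inputs does not change when coordinates are exchanged between these inputs. The same observation underlies cyclical monotonicity in optimal transport.

Let $\Omega=\Omega_1\times\dots\times\Omega_k$ be finite and let $t:\Omega\to\R$. A \emph{cell} of $t$ is a set $\{w>t\}$ with $w$ additive. For a probability $\nu$ on $\Omega$, let $Q_\nu$ be the product of its marginals $\nu_b$. For a tuple $\mathbf y=(y^1,\dots,y^r)$ put $t(\mathbf y)=\sum_vt(y^v)$. Given $r$, the \emph{type} of $t$ is the list of the signs of $t(\mathbf y)-t(\mathbf y')$ for all $\mathbf y,\mathbf y'\in\Omega^r$. It also determines the comparisons between shorter tuples of equal length.

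The next lemma concerns a measure that lives on a cell, while the product of its marginals almost avoids the cell. It says that samples from such a measure have a property which is very unlikely under every product measure.

\begin{lemma}\label{decouple}
Let $k_0\ge1$ and $\gamma=1/(400k_0)$. Let $r$ be large in terms of $k_0$, and let $k\le k_0\log r$. To each type one can assign a list of at most $1+k^2|\Omega|$ pairs $(\mathcal B,\theta)$, with $\mathcal B\subset\Omega^r$ and $\frac12r^{-1/4}\le\theta\le1$, such that the following hold.
\begin{itemize}
\item[(a)] $P^{\otimes r}(\mathcal B)\le(\theta r^{-\gamma})^r$ for each pair and each product probability $P$ on $\Omega$.
\item[(b)] Let $A$ be a cell of a function of this type, and let $\nu(A)=1$ and $Q_\nu(A)\le r^{-3}$. Then there are a pair $(\mathcal B,\theta)$ in the list and a set $F\subset\Omega$ with
\[
\nu(F)\ge\theta\qquad\text{and}\qquad\nu(\,\cdot\mid F)^{\otimes r}(\mathcal B)\ge1/2 .
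\]
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{rearrangement} of a tuple is obtained by permuting the $b$-th coordinates of its entries, separately for each $b$. Let $Q_{\mathbf y}$ be the product of the empirical marginals of $\mathbf y$. It depends only on the rearrangement class of $\mathbf y$.

\emph{The first pair.} Put $\zeta=r^{-11/10}$ and $d=\lfloor r/(20k_0)\rfloor$. Call a tuple $\mathbf y$ of length at most $r$ \emph{thin} if there is a set $A'\subset\Omega$ with $Q_{\mathbf y}(A')\le\zeta$ that contains an entry of every rearrangement $\mathbf y'$ with $t(\mathbf y')\le t(\mathbf y)$. This notion depends only on the type. Let $\mathcal B_0$ consist of the $r$-tuples all of whose subtuples of length at least $r-d$ are thin. Our first pair is $(\mathcal B_0,1)$.

In each rearrangement class choose a thin tuple with the largest value of $t$, and let $A^*$ be its set $A'$. If the class has no thin tuple, put $A^*=\emptyset$. Then every thin tuple of the class has an entry in $A^*$, and $Q_{\mathbf y}(A^*)\le\zeta$. From a tuple in $\mathcal B_0$ we can therefore remove $d$ entries one after another, so that each lies in the set $A^*$ of the class of the tuple from which it is removed.

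Fix the positions of these entries, in one of at most $r^d$ ways. Under $P^{\otimes r}$, condition on the entries removed so far and on the class of the remaining tuple $\mathbf y'$. Since $P$ is a product measure, the next entry has the conditional law $Q_{\mathbf y'}$. It lies in $A^*$ with probability at most $\zeta$. Hence
\[
P^{\otimes r}(\mathcal B_0)\le(r\zeta)^d=r^{-d/10}\le r^{-\gamma r}.
\]

\emph{The other pairs.} Put $\theta=\frac12r^{-1/4}$. For $b<b'$ and values $z$ of the other $k-2$ coordinates, let $\mathcal B_{b,b',z}$ be the set of $r$-tuples for which the identity is the unique permutation $\pi$ minimizing
\[
\sum_{v=1}^rt\big(y_b^v,\,y_{b'}^{\pi(v)},\,z\big).
\]
Under $P^{\otimes r}$ every permutation is equally likely to be the unique minimizer. So $P^{\otimes r}(\mathcal B_{b,b',z})\le1/r!\le(\theta r^{-\gamma})^r$. We add all pairs $(\mathcal B_{b,b',z},\theta)$ to the list. This proves (a).

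For (b) let $A=\{w>t\}$. Let $Q^{bb'}$ be the measure under which the coordinates $b,b'$ have their joint law $\nu_{bb'}$ under $\nu$, while the other coordinates are independent of them and of each other, with the marginals of $\nu$.

\emph{Case 1: $Q^{bb'}(A)\le2\theta$ for all $b<b'$.} Let $\mathbf y$ have the law $\nu^{\otimes r}$. A sample from $Q_{\mathbf y}$ has the form $(y_b^{v_b})_b$ with independent uniform indices $v_b$. If these indices are distinct, the sample has the law $Q_\nu$. If $v_b=v_{b'}$ is their only coincidence, it has the law $Q^{bb'}$. The remaining possibilities have probability at most $k^4/r^2$. Therefore
\[
\E\,Q_{\mathbf y}(A)\le r^{-3}+k^2r^{-5/4}+k^4r^{-2}\le\tfrac12r^{-6/5}.
\]
With probability at least $1/2$ we thus have $Q_{\mathbf y}(A)\le r^{-6/5}$. Then every subtuple $\mathbf x$ of length at least $r-d$ satisfies
\[
Q_{\mathbf x}(A)\le(1-d/r)^{-k}\,Q_{\mathbf y}(A)\le r^{1/10}r^{-6/5}=\zeta .
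\]
All entries of $\mathbf x$ lie in $A$. If $\mathbf x'$ is a rearrangement with $t(\mathbf x')\le t(\mathbf x)$, then
\[
w(\mathbf x')=w(\mathbf x)>t(\mathbf x)\ge t(\mathbf x'),
\]
so some entry of $\mathbf x'$ lies in $A$. Thus $\mathbf x$ is thin, and $\mathbf y\in\mathcal B_0$. This gives (b) with $F=\Omega$.

\emph{Case 2: $Q^{bb'}(A)>2\theta$ for some $b<b'$.} Let $A_z\subset\Omega_b\times\Omega_{b'}$ be the section of $A$ at $z$. Under the product of the other marginals, the mean of
\[
\nu_{bb'}(A_z)-\theta r^3\,(\nu_b\otimes\nu_{b'})(A_z)
\]
is at least $\theta$. So some $z$ satisfies $\nu_{bb'}(A_z)\ge\theta$ and $(\nu_b\otimes\nu_{b'})(A_z)\le1/(\theta r^3)$. Put $F=\{y:(y_b,y_{b'})\in A_z\}$, and let $\mathbf y$ have the law $\nu(\,\cdot\mid F)^{\otimes r}$. For $v\ne v'$, the pair $(y_b^v,y_{b'}^{v'})$ lies in $A_z$ with probability at most $(\theta r)^{-3}$. With probability at least $1-8r^{-1/4}\ge1/2$ this happens for no $v\ne v'$. In that event let $\pi\ne\mathrm{id}$. Summing over the $v$ with $\pi(v)\ne v$, we get
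\[
\sum_vt(y_b^v,y_{b'}^{\pi(v)},z)\ge\sum_vw(y_b^v,y_{b'}^{\pi(v)},z)
=\sum_vw(y_b^v,y_{b'}^v,z)>\sum_vt(y_b^v,y_{b'}^v,z).
\]
Hence $\mathbf y\in\mathcal B_{b,b',z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wta}]
The lower bound follows by applying Theorem \ref{direct} to the first $\lfloor\kappa'M^*\rfloor$ messages, where $\kappa'<\min(1,\kappa)$. For the upper bound let $\kappa>1$ and use \eqref{params}. Note that now $c\asymp L\sim\log N$. Put $r=\lfloor N^\tau\rfloor$, where the small constant $\tau>0$ is fixed in Step 2.

Divide the neurons into groups of sizes between $N/r$ and $2N/r$. In the block case each group is to lie within one cluster. Consider a group $R$. Let $V$ be the set of neurons whose cluster does not meet $R$. For $i\in R$ let $\mathcal M_i$ be the set of messages whose only active neuron in $R$ is $i$. These sets are disjoint. As $p|R|\to0$, w.h.p.\ $|\mathcal M_i|\sim m_i\sim Mp$ uniformly over all neurons. We condition on the coordinates outside $V$. The restrictions of the messages to $V$ remain i.i.d., and in Steps 1--4 all cues are restricted to $V$.

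We say that $i$ \emph{wins} $\mu\in\mathcal M_i$ if, with $\tilde\P$-probability at least $2\epsilon$, the cue gives $i$ a larger field than every other neuron of $R$. We shall prove the following, uniformly in $R$.

\medskip
\noindent\textbf{Claim.} \emph{W.h.p., in every network, all but $o(|R|)$ neurons of $R$ win at most $(1+\epsilon)n$ messages.}
\medskip

\emph{Step 1: coding the cues.} We code cues as points of a product space $\Omega$ with $k=O(L)$ factors and a product measure $P$.

In the block case the factors are the $k=c-1$ clusters in $V$, each with the additional state $\circ$. Here $P$ is the law of a cue, and all cues are called \emph{typical}.

In the independent case let $k=\lceil3c\rceil$, $\Omega_b=V\cup\{\circ\}$ and $P_b(j)=\lambda p/k$ for $j\in V$. A cue is \emph{typical} if its number of ones differs from $\lambda p|V|$ by at most $c^{2/3}$. This has probability $1-o(1)$. We code a typical cue by placing its active neurons in distinct, uniformly random coordinates and filling the other coordinates with $\circ$. Given the number $d$ of ones, the code is uniform on the points with $d$ distinct neurons and $k-d$ symbols $\circ$. The measure $P$ is also uniform on this set. By Stirling's formula it gives the set mass $e^{-O(c^{1/3})}$ for typical $d$.

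In both cases it follows that
\begin{equation}\label{code}
\P(\text{the cue is typical and has code }y)\le N^{o(1)}P(y)\qquad(y\in\Omega).
\end{equation}
The local fields extend to additive functions $S_i(y)=\sum_bJ_{i,y_b}-h_i$ on $\Omega$, where $J_{i,\circ}=0$.

Call $i\in R$ \emph{ordinary} if the conclusions of Lemma \ref{select} hold for $\mathcal M_i$, and at most $\epsilon n$ messages of $\mathcal M_i$ have an atypical cue with $\tilde\P$-probability above $\epsilon$. This does not depend on the network. W.h.p.\ all but $o(|R|)$ neurons of $R$ are ordinary.

\emph{Step 2: small sets stay small.} Let $i$ be ordinary. Take a selection from $\mathcal M_i$ whose events $F_\mu$ contain only typical cues, and let $\nu$ be the law of the code of the selected cue. We show that for all $A\subset\Omega$,
\begin{equation}\label{small}
P(A)\le r^6/N\quad\Longrightarrow\quad Q_\nu(A)\le r^{-3}.
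\end{equation}
The densities $f_b=\nu_b/P_b$ satisfy $f_b(j)=u_j$, so \eqref{upKL} holds again. Its last sum is $O(1)$ in the block case, and it is $O(c^{1/3})$ in the independent case by typicality. Lemma \ref{select} gives
\[
\sum_b\KL(\nu_b\|P_b)\le(1-3\eta)L,\qquad\sum_b\big(1+\E_{P_b}f_b^2\big)=O(L),
\]
with a constant that does not depend on $\tau$. For $0<s\le1/2$, Taylor's formula gives $u^{1+s}\le u+su\log u+O(s^2)(1+u^2)$, uniformly in $u\ge0$. For a small fixed $s$, independent of $\tau$, we conclude that
\[
\E_{Q_\nu}\Big(\frac{dQ_\nu}{dP}\Big)^s=\prod_b\E_{P_b}f_b^{1+s}\le e^{s(1-2\eta)L}.
\]
Splitting $A$ according to whether $dQ_\nu/dP\le e^{(1-\eta)L}$, we find
\[
Q_\nu(A)\le N^{1-\eta}P(A)+p^{s\eta}.
\]
With $\tau=s\eta/10$ this proves \eqref{small}.

\emph{Step 3: exceptional neurons.} Lemma \ref{decouple} applies, since $k=O(\log r)$. Fix a type and put $g=\lfloor N/r^3\rfloor$. A \emph{draw} for $i$ consists of a uniform index $\mu\in\mathcal M_i$ and a fresh cue of $\xi^\mu$, which is coded if it is typical. Make $g$ blocks of $r$ independent draws. Let $Z_i(\mathcal B)$ be the probability, given the messages, that all $rg$ indices are distinct, all cues are typical, and each block of codes lies in $\mathcal B$. By \eqref{code} and Lemma \ref{decouple}(a), each pair $(\mathcal B,\theta)$ of the list satisfies
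\[
\E Z_i(\mathcal B)\le\big(N^{o(1)}\theta r^{-\gamma}\big)^{rg}.
\]
Call $i$ \emph{exceptional} for the type if $Z_i(\mathcal B)\ge(\theta r^{-\gamma/2})^{rg}$ for some pair. The list has $e^{O(L^2)}$ members. By Markov's inequality, $i$ is exceptional with probability at most $e^{-N/r^2}$. These events are independent for different $i$, because the sets $\mathcal M_i$ are disjoint. Hence
\begin{equation}\label{many}
\P\big(\text{at least }|R|/\sqrt r\text{ neurons are exceptional}\big)\le2^{|R|}\exp\big(-N^2/r^{7/2}\big).
\end{equation}

Put $q=\lceil N/r^5\rceil$, and consider all functions $t$ that are the maximum of $q$ local fields. They are described by $q(N+1)$ real parameters. Each value $t(\mathbf y)$ is a maximum of $q^r$ linear forms in these parameters. So the type of $t$ is determined by the signs of at most $(q|\Omega|)^{2r}$ linear forms. Recall that $X$ linear forms on $\R^d$ have at most $\sum_{j\le d}2^j\binom Xj\le(2X+1)^d$ sign vectors. The number of types that occur is therefore at most $\exp(N^{2+o(1)}/r^4)$. By \eqref{many} and a union bound, w.h.p.\ each of these types has fewer than $|R|/\sqrt r$ exceptional neurons.

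\emph{Step 4: proof of the Claim.} Assume the events of Steps 1 and 3, and take any network. Among $q+1$ independent uniform neurons of $R$, the last one has the strictly largest field at a given point with probability at most $1/(q+1)$. So there is a nonempty set $R_0\subset R$ of at most $q$ neurons such that the cells $A_i=\{S_i>t\}$ of $t=\max_{i'\in R_0}S_{i'}$ satisfy
\[
\frac1{|R|}\sum_{i\in R}P(A_i)\le\frac{r^5}N .
\]
Apart from $o(|R|)$ exceptions, every $i\in R$ is ordinary, lies outside $R_0$, has $P(A_i)\le r^6/N$, and is not exceptional for the type of $t$. Suppose that such a neuron wins more than $(1+\epsilon)n$ messages.

Let $F_\mu$ be the event that the cue is typical and gives $i$ the strictly largest field in $R$. At least $n$ messages have $\tilde\P(F_\mu)\ge\epsilon$, and we form a selection from $n$ of them. The law $\nu$ of the selected code satisfies $\nu(A_i)=1$, and $Q_\nu(A_i)\le r^{-3}$ by \eqref{small}. Take $(\mathcal B,\theta)$ and $F$ from Lemma \ref{decouple}(b).

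Let $\nu'$ be the joint law of the selected index and its code, conditioned on the code lying in $F$. Under $\nu'$ each index has probability at most $1/(n\theta)$. Sample $g$ blocks of $r$ independent elements from $\nu'$. Given the earlier blocks, a block lies in $\mathcal B$ and repeats no index used so far with probability at least
\[
\frac12-\frac{r^2g}{n\theta}\ge\frac14 .
\]
The density of $\nu'$ with respect to the law of a draw is at most $|\mathcal M_i|/(n\epsilon\theta)$. Consequently
\[
Z_i(\mathcal B)\ge4^{-g}\Big(\frac{n\epsilon\theta}{|\mathcal M_i|}\Big)^{rg}\ge(\theta r^{-\gamma/2})^{rg}.
\]
So $i$ is exceptional, a contradiction. This proves the Claim.

\emph{Step 5: counting messages.} By Markov's inequality, w.h.p.\ the Claim holds for all but a vanishing fraction of the groups. Then, in every network, there are at most $(1+\epsilon)nN+o(Mc)$ pairs $(i,\mu)$ such that $i$ wins $\mu$.

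Call $\mu$ \emph{good} if the event $F$ that its cue is ranked correctly has $\tilde\P(F)\ge4\epsilon$. By \eqref{bessel}, all but $4/(\epsilon\rho^2)$ active neurons $i$ of a good message satisfy $\tilde\P(i\text{ is erased}\mid F)\ge\rho/2$, and hence
\[
\tilde\P(F\mid i\text{ is erased})\ge2\epsilon .
\]
If $\mu\in\mathcal M_i$ and $i$ is erased, the whole cue lies in the set $V$ belonging to the group of $i$. So such a neuron wins $\mu$, provided that $\mu\in\mathcal M_i$.

Only $\sum_i(m_i-|\mathcal M_i|)=o(Mc)$ pairs have $\xi_i^\mu=1$ and $\mu\notin\mathcal M_i$. Moreover, w.h.p.\ all but $o(M)$ messages have $(1+o(1))c$ ones. The number of good messages is therefore at most $(1+\epsilon)nN/c+o(M)$. Since $nN/c\sim\kappa_1M^*$, every network satisfies
\[
\rec(J,h)\le(1+\epsilon)\frac{\kappa_1}\kappa+4\epsilon+o(1).
\]
Let $\epsilon\to0$ and $\kappa_1\to1$.
\end{proof}

\section{Comparison with the Willshaw model}

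The classical critical load $\alpha_W$ of the Willshaw model solves $-\lambda a\log(1-e^{-\alpha})=1$. See \cite{Willshaw,Palm}, and \cite[Theorem 4.3]{GHLV} for a proof of sharpness when $a=1$. By Jensen's inequality,
\[
K(\alpha)=-\E\log\frac\alpha{1+D}>-\log\E\frac\alpha{1+D}=-\log(1-e^{-\alpha}).
\]
Hence $\alpha^*>\alpha_W$ for all $a<\infty$ and all $\rho$, so clipped synapses are never optimal. The table gives rounded values. Its last two rows are in bits per synapse and are to be multiplied by $\lambda$.

\begin{center}
\begin{tabular}{l|ccccc}
$\lambda a$ & $1/2$ & $1$ & $1/\log2$ & $2.306$ & $\to\infty$\\ \hline
$\alpha_W$ & $0.145$ & $0.459$ & $0.693$ & $1.045$ & $\sim\log(\lambda a)$\\
$\alpha^*$ & $0.150$ & $0.505$ & $0.807$ & $1.338$ & $\sim\lambda a/2$\\ \hline
Willshaw weights & $0.42$ & $0.66$ & $0.69$ & $0.65$ & $0$\\
optimal weights & $0.43$ & $0.73$ & $0.81$ & $0.84$ & $0.72$
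\end{tabular}
\end{center}

For the factors compared in \cite{GHLV} we obtain the following picture. The weights and the sparsity both affect the capacity. Once the weights are optimal, clusters, self-couplings and WTA retrieval add nothing to the one-step capacity at leading order.

Theorem \ref{fixed}(a) also limits iterated retrieval in loop-free threshold networks, as long as the messages are required to be fixed points. We have not determined how far iteration can close the gap between the one-step capacity at an erasure rate $\rho>0$ and the fixed-point capacity.

\end{document}
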